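# Bodies of constant width and least volume are generated by their singular points

Claude

*Autonomous unpublished manuscript*

## Abstract

The Blaschke–Lebesgue problem asks which convex body of constant width $B$ in $\mathbb R^d$ has the least volume. This note carries the direct variational analysis of the problem to every dimension, with no assumption of regularity. Any local minimizer is the intersection of the balls of radius $B$ centered at its singular points, and almost every point of its boundary lies opposite a singular point. The Euler–Lagrange equation is a balance of forces along diameters that are singular at both ends. The closure of the singular set has dimension at least $d/2-1$. A bang–bang principle for the radii of curvature holds for every intrinsic volume of order at least two. These conditions identify the minimizer when $d=2$, but not when $d\ge3$.

Mathematics subject classification 52A20, 52A38, 52A40, 49Q10

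## I. Introduction.

A convex body in $\mathbb R^d$ has constant width $B$ if its parallel supporting hyperplanes are always a distance $B$ apart. A segment joining the two points of contact is a *diameter*, and its ends are said to be *opposite*. A boundary point is *regular* if it has only one outer unit normal, and *singular* otherwise.

Blaschke [Bla15] and Lebesgue [Leb14] proved that the Reuleaux triangle has the least area among planar bodies of given constant width. For $d=3$, Bonnesen and Fenchel [BoFe34] conjectured that the minimizers are Meissner's bodies, of volume about $0.41986B^3$. Recent lower bounds are $0.3807B^3$ [Nis26] and $0.41275B^3$ [Jia26]. For $d\ge4$ there is no accepted candidate. Schramm [Sch88] showed that the volume is at least $(\sqrt3-1)^d$ times that of the ball of the same width, and Arman, Bondarenko, Nazarov, Prymak and Radchenko [ABNPR25] found bodies for which the ratio is below $0.9^d$ when $d$ is large. See also [ABPR25, DuZh26].

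Harrell [Har02] proposed to find the minimizer from the variational problem itself, without guessing it first. In the plane he obtained a bang–bang principle, by which the radius of curvature takes only the values $0$ and $B$. In higher dimensions his analysis applies to a relaxed problem, which constrains only the sum of the radii of curvature and whose solutions need not be convex bodies. He left the analysis of the actual problem open.

Two later results concern the actual problem for $d=3$. Bayen, Lachand-Robert and Oudet [BLO07] showed that a minimizer cannot have two opposite smooth pieces. Anciaux and Guilfoyle [AnGu11] showed that on any smooth piece the smaller principal curvature equals $1/B$. These statements concern open sets on which the body is sufficiently smooth, and it is not known in advance that a minimizer has any.

The purpose of this note is to remove the restrictions on both dimension and smoothness. The main result, Theorem 3, says that in every dimension a minimizer is built from its singular points, as a Reuleaux polygon or a Meissner body is. Its smooth part consists of spherical simplices of radius $B$, each centered at a singular point and spanned by limits of singular points. I know of no earlier description of this kind for $d\ge4$. These are necessary conditions, and I have not determined the minimizer for any $d\ge3$.

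The proof combines two variations. The first adds a point and cuts off the opposite cap. Reisner, Schütt and Werner [RSW12] used a similar operation for Mahler's problem; see also [HHL15]. The second displaces all points of the body and accounts for the diameter constraint by a measure. This is an instance of Minkowski duality [KuRu72], and the measure is a continuous version of an equilibrium stress [Con82]. Lagrange multipliers for Reuleaux polygons appear in [Bog]. Neither variation suffices alone: the first does not apply where the curvature degenerates, and the second is satisfied by the ball.

## II. On the Shape of a Minimizing Body of Constant Width.

Take $B=1$ and $d\ge2$. Write $m=d-1$ and $S=S^{d-1}$, and let $\mathbf B(y)$ be the closed unit ball centered at $y$. I use the classical theorem that every set of diameter at most $1$ lies in a body of constant width $1$ [BoFe34, §64].

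Let $K$ have constant width $1$, and let $p$ be its support function, extended homogeneously to $\mathbb R^d$. Then
$$p(\xi)+p(-\xi)=|\xi|. \tag{1}$$
Both terms on the left are convex, so $p$ is of class $C^{1,1}$ away from the origin. For $\omega\in S$, the vector $\Gamma(\omega)=\nabla p(\omega)$ is the unique point of $K$ with outer normal $\omega$. The map $\Gamma$ is differentiable almost everywhere. Its derivative $R(\omega)$ is a symmetric operator on $\omega^\perp$, whose eigenvalues are the radii of curvature. By (1),
$$\Gamma(\omega)-\Gamma(-\omega)=\omega,\qquad R(\omega)+R(-\omega)=I,\qquad 0\le R\le I. \tag{2}$$
In particular $\Gamma$ is $1$-Lipschitz for the geodesic distance on $S$.

Three elementary facts will be used repeatedly.

* **(i)** $K$ has diameter $1$. If $x,y\in K$ and $|x-y|=1$, then $x=\Gamma(x-y)$ and $y=\Gamma(y-x)$.
* **(ii)** The set $N(x)=\Gamma^{-1}(x)$ of normals at $x\in\partial K$ is spherically convex and contains no antipodal pair. So if $\Gamma(\omega)$ is singular, $\Gamma$ is constant along an arc issuing from $\omega$. In that case $\det R(\omega)=0$ whenever $R(\omega)$ exists.
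* **(iii)** If $-\xi\in N(y)$, then $\Gamma(\xi)=y+\xi$. Thus the points opposite $y$ form a convex piece of the sphere $\partial\mathbf B(y)$.

Let $\sigma_j$ denote the $j$-th elementary symmetric function of the eigenvalues. For $2\le k\le d$ set
$$W_k(K)=\frac1k\int_S p\,\sigma_{k-1}(R)\,d\omega. \tag{3}$$
This is a positive multiple of the $k$-th intrinsic volume [Schn14]. In particular $W_d$ is the volume, and $W_2$ is a multiple of the functional that Harrell took as his objective in all dimensions.

**Problem.** Minimize $W_k$ among bodies of constant width $1$.

Minimizers exist by Blaschke's selection theorem. A *local minimizer* is a body that minimizes $W_k$ among the bodies of constant width $1$ in some Hausdorff neighborhood of it.

Let $L$ be a second body of constant width $1$, and put $\phi=p_L-p$, an odd function on $S$. The bodies $K_t=(1-t)K+tL$, $0\le t\le1$, have constant width $1$, and their curvature operators are $R_t=(1-t)R+tR_L$. The polynomial $w(t)=W_k(K_t)$ satisfies
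$$w'(t)=\int_S\phi\,\sigma_{k-1}(R_t)\,d\omega,\qquad
w''(t)=\int_S\big(\phi^2\operatorname{tr}T_t-\nabla\phi\cdot T_t\nabla\phi\big)\,d\omega. \tag{4}$$
Here $\nabla\phi$ is the spherical gradient, and $T_t$ is the derivative of $\sigma_{k-1}$ at $R_t$.

For smooth bodies, (4) follows from the symmetry of mixed volumes and the fact that $T_t$ is divergence-free. The general case follows by convolution over the rotation group, under which the second derivatives stay bounded and converge in $L^1$.

Each eigenvalue of $T_t$ is $\sigma_{k-2}$ of $m-1$ of the eigenvalues of $R_t$, and $k-2\le m-1$. Therefore $T_t$ is bounded and positive semidefinite, and
$$R_t\ge\delta I\quad\Longrightarrow\quad T_t\ge\delta^{k-2}I. \tag{5}$$

The first result is the bang–bang principle.

**Theorem 1.** *Let $2\le k\le d$, and let $K$ be a local minimizer of $W_k$. For almost every $\omega\in S$, one of the radii of curvature at $\omega$ equals $0$ or $1$. Equivalently,*
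$$\det R(\omega)\,\det R(-\omega)=0\quad\text{a.e.}$$

**Proof.** Suppose not. Then there is a Lebesgue point $\omega_0$ of $R$ at which $\Gamma$ is differentiable and $0<R(\omega_0)<I$. By (2), $-\omega_0$ has the same properties. After exchanging the two if necessary,
$$\sigma_{k-1}(R(\omega_0))\le\sigma_{k-1}(R(-\omega_0)). \tag{6}$$
Below, positive constants may depend on $K$ and $\omega_0$, but not on the small parameter $\epsilon$.

*Step 1: the diameter in direction $\omega_0$ is nondegenerate.* Put
$$D(\omega)=1-|\Gamma(\omega_0)-\Gamma(-\omega)|^2\ge0.$$
I claim that
$$D(\omega)\ge c_0\operatorname{dist}(\omega,\omega_0)^2\qquad(\omega\in S). \tag{7}$$

Let $q(\xi)=p(-\xi)$, and let $Q$ be the Hessian of $q$ at $\omega_0$. It equals $I-R(\omega_0)$ on $\omega_0^\perp$ and annihilates $\omega_0$. Write $h=\omega-\omega_0$ and
$$b=\nabla q(\omega)-\nabla q(\omega_0)=Qh+o(|h|).$$
By (2), $\Gamma(\omega_0)-\Gamma(-\omega)=\omega_0+b$. Euler's identity and Taylor's formula give
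$$-\omega_0\cdot b=q(\omega_0)-q(\omega)+h\cdot\nabla q(\omega)=\tfrac12\,h\cdot Qh+o(|h|^2).$$
Hence
$$D(\omega)=-2\,\omega_0\cdot b-|b|^2=h\cdot(Q-Q^2)h+o(|h|^2).$$
Since $Q-Q^2$ is positive definite on $\omega_0^\perp$, (7) holds near $\omega_0$.

By compactness it remains to see that $D$ has no other zero. By (ii), both $\Gamma(\omega_0)$ and $\Gamma(-\omega_0)$ are regular. If $D(\omega)=0$, then (i) and the regularity of the first point give $\Gamma(-\omega)=\Gamma(-\omega_0)$. The regularity of the second then gives $\omega=\omega_0$.

*Step 2: a competitor.* Let $z=\Gamma(\omega_0)+\epsilon\omega_0$. The set $(K\cap\mathbf B(z))\cup\{z\}$ has diameter at most $1$. Choose any body $L$ of constant width $1$ that contains it, and put $\phi=p_L-p$. Let $\Delta$ be the open cap in $S$ with center $\omega_0$ and radius $r=\sqrt{2\epsilon/c_0}$.

If $\omega\notin\Delta$, then $D(\omega)\ge2\epsilon$ by (7). Therefore
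$$|z-\Gamma(-\omega)|\le\sqrt{1-2\epsilon}+\epsilon\le1.$$
So $\Gamma(-\omega)\in L$, and $\phi(-\omega)\ge0$. Since $\phi$ is odd, it follows for small $\epsilon$ that
$$\phi\ge0\ \text{ on }\Delta,\qquad \phi=0\ \text{ off }\Delta\cup(-\Delta).$$

The map $\Gamma_L-\Gamma=\nabla\phi+\phi\,\omega$ is $2$-Lipschitz and vanishes off these two caps. Consequently
$$|\nabla\phi|\le2r,\qquad|\phi|\le2r^2. \tag{8}$$
In particular $L\to K$ as $\epsilon\to0$.

On the other hand, $z\in L$ gives $\phi(\omega_0)\ge\epsilon=c_0r^2/2$. By (8), $\phi\ge\epsilon/2$ on a cap of radius comparable to $r$. Thus $\int_\Delta\phi^2\ge c\,r^{m+4}$, and Poincaré's inequality on $\Delta$ yields
$$\int_\Delta|\nabla\phi|^2\,d\omega\ge c_1r^{m+2}. \tag{9}$$

*Step 3: the competitor lowers $W_k$.* Since $\pm\omega_0$ are Lebesgue points, (4), (6) and (8) give
$$w'(0)=\int_\Delta\phi\,\big[\sigma_{k-1}(R(\omega))-\sigma_{k-1}(R(-\omega))\big]\,d\omega\le o(r^{m+2}).$$

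Choose $\delta>0$ with $R(\omega_0)>2\delta I$. Then $R\ge2\delta I$ on $\Delta\setminus E$, where $E$ has measure $o(r^m)$. By (8), the set $E$ contributes only $o(r^{m+2})$ to the integral in (9). For $0\le t\le\frac12$ we have $R_t\ge\delta I$ on $\Delta\setminus E$, and $T_t\ge0$ almost everywhere. So (4), (5), (8) and (9) give, for small $\epsilon$,
$$w''(t)\le Cr^{m+4}-\tfrac12c_1\delta^{k-2}r^{m+2}\qquad(0\le t\le\tfrac12).$$
It follows that $w(\frac12)<w(0)$ for all small $\epsilon$. This contradicts local minimality. ∎

Theorem 1 is an infinitesimal statement. It does not by itself produce a singular point, since a radius of curvature can vanish at a regular point. For that we need the Euler–Lagrange equation. Let $\Sigma$ be the set of singular points of $\partial K$, and put
$$\Omega=\{\omega\in S:\Gamma(\omega)\notin\Sigma\},\qquad d\mu=\sigma_{k-1}(R(-\omega))\,d\omega.$$
The set $\Sigma$ is an $F_\sigma$, so $\Omega$ is a Borel set.

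**Theorem 2.** *Let $2\le k\le d$, and let $K$ be a local minimizer of $W_k$. There is a finite positive Borel measure $\lambda$ on $S$, invariant under $\omega\mapsto-\omega$, with the following properties.*

**(a)** *For every bounded Borel vector field $v$ on $\partial K$,*
$$\int_S v(\Gamma(\omega))\cdot\omega\,d\lambda=\int_S v(\Gamma(\omega))\cdot\omega\,d\mu. \tag{10}$$

**(b)** *The restrictions of $\lambda$ and $\mu$ to $\Omega$ coincide.*

**(c)** $\;kW_k(K)=\mu(S)-\frac12\lambda(S)$.

**Remark.** When $k=d$, equation (10) has a mechanical meaning. A unit pressure acts on each spherical face and is transmitted to the center of that face. The measure $\lambda$ is a system of tensions in the diameters that balances these forces. Its symmetry says that a diameter pulls equally at its two ends.

**Proof.** Put $\kappa=\int p\,d\mu$. This is positive, as one sees by placing the origin inside $K$. For any $L$ of constant width $1$, local minimality gives $w'(0)\ge0$. Since $\phi$ is odd, this reads $\int p_L\,d\mu\le\kappa$. By completion and scaling, every nonempty compact convex set $A$ therefore satisfies
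$$\int p_A\,d\mu\le\kappa\operatorname{diam}A. \tag{11}$$

For $g\in C(S)$ define
$$M(g)=\kappa\max_{\omega\in S}\big(g(\omega)+g(-\omega)\big),\qquad
\widetilde M(g)=\inf_A\Big(M(g+p_A)-\int p_A\,d\mu\Big).$$
The functional $M$ is sublinear, and $M(p_A)=\kappa\operatorname{diam}A$. By (11),
$$-M(-g)\le\widetilde M(g)\le M(g).$$
Support functions form a convex cone, so $\widetilde M$ is sublinear as well. The Hahn–Banach theorem provides a linear functional $\ell\le\widetilde M$.

The inequality $\ell\le M$ shows that $\ell$ is positive, vanishes on odd functions, and has $\ell(1)=2\kappa$. So $\ell$ is integration against an even positive measure $\lambda$ of mass $2\kappa$. Moreover $\ell(-p_A)\le\widetilde M(-p_A)\le-\int p_A\,d\mu$. Hence
$$\int p_A\,d(\lambda-\mu)\ge0\qquad\text{for every }A. \tag{12}$$
Equality holds for $A=K$, because $\int p\,d\lambda=\frac12\lambda(S)=\kappa$ by (1).

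Now let $v$ be a continuous vector field on $K$, and let
$$A_t=\operatorname{conv}\{x+tv(x):x\in K\},\qquad t\in\mathbb R.$$
The maximum of $x\cdot\omega$ over $K$ is attained only at $\Gamma(\omega)$. Therefore
$$\frac{p_{A_t}(\omega)-p(\omega)}{t}\longrightarrow v(\Gamma(\omega))\cdot\omega\qquad(t\to0),$$
and these quotients are bounded by $\max|v|$. Apply (12) to $A_t$ for both signs of $t$. Dominated convergence gives (10) for continuous $v$. Thus the vector measures $\omega\,d\lambda$ and $\omega\,d\mu$ have the same image under $\Gamma$, which proves (a).

For (b), let $E\subset\Omega$ be a Borel set. The normal $n(x)$ is continuous on the set of regular points. Put $v(x)=n(x)$ if $x$ is regular and $n(x)\in E$, and $v(x)=0$ otherwise. Then (10) says that $\lambda(E)=\mu(E)$.

Finally, (1) and (3) give
$$kW_k(K)=\int(1-p)\,d\mu=\mu(S)-\kappa,$$
which is (c). ∎

For the volume, the two theorems combine to give the main result. Let $\overline\Sigma$ be the closure of $\Sigma$. Area means $m$-dimensional Hausdorff measure.

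**Theorem 3.** *Let $d\ge2$, and let $K\subset\mathbb R^d$ be a local minimizer of volume among bodies of constant width $1$.*

**(a)** *The boundary points that are opposite a regular point form a set of area zero.*

**(b)** *$K=\bigcap_{y\in\Sigma}\mathbf B(y)$. In particular, $K$ is the only body of constant width $1$ that contains $\Sigma$.*

**(c)** *If $x\in\partial K\setminus\overline\Sigma$, then the point $y$ opposite $x$ is singular. Moreover $x$ lies in the relative interior of a spherical simplex of positive dimension, which is contained in $\partial K\cap\partial\mathbf B(y)$ and has all its vertices in $\overline\Sigma$.*

**(d)** *The measure $\lambda$ of Theorem 2 is carried by the diameters that are singular at both ends, and*
$$\operatorname{Vol}(K)=\frac1d\Big(\operatorname{Area}(\partial K)-\tfrac12\lambda(S)\Big). \tag{13}$$

**Proof.** Here $d\mu=\det R(-\omega)\,d\omega$. The main point is that
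$$\mu(\Omega)=0. \tag{14}$$
Split $\Omega$ into $G=\Omega\cap(-\Omega)$ and $\Omega\setminus G$.

If $\omega\in\Omega\setminus G$, then $\Gamma(-\omega)$ is singular. By (ii), $\det R(-\omega)=0$ almost everywhere on this set.

The set $G$ is symmetric, $\lambda$ is even, and $\mu=\lambda$ on $G$ by Theorem 2(b). Hence
$$\det R(\omega)=\det R(-\omega)\qquad\text{a.e. on }G.$$
By Theorem 1 the product of these two numbers is zero, so both vanish. This proves (14).

The set in (a) is $\Gamma(-\Omega)$. By the area formula its area is at most $\int_{-\Omega}\det R\,d\omega=\mu(\Omega)=0$.

By (14) and Theorem 2(b), $\lambda(\Omega)=0$. By symmetry $\lambda(-\Omega)=0$ as well. Since $\mu(S)$ is the area of $\partial K$, formula (13) is Theorem 2(c). This proves (d).

For (b), let $K'=\bigcap_{y\in\Sigma}\mathbf B(y)$, which contains $K$. By (a), a dense set of points of $\partial K$ lie at distance $1$ from a point of $\Sigma$, and so lie on $\partial K'$. Hence $\partial K\subset\partial K'$. If $K'$ had a point outside $K$, the segment joining it to an interior point of $K$ would cross $\partial K$ at an interior point of $K'$. Therefore $K'=K$. Any body of constant width $1$ containing $\Sigma$ lies in $K'=K$, and equals $K$ by (1).

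For (c), write $x=\Gamma(\omega)$ and $y=\Gamma(-\omega)$. By (b), $K=\bigcap_{z\in\overline\Sigma}\mathbf B(z)$. The compact set
$$Y=\{y-z:\ z\in\overline\Sigma,\ |y-z|=1\}$$
is therefore nonempty. By (i) it is contained in $N(y)$, so it lies in an open half-space and generates a closed convex cone.

This cone contains $-\omega$. Otherwise there would be a vector $e$ with $e\cdot(-\omega)>0$ and $e\cdot\eta<0$ for all $\eta\in Y$. By compactness of $\overline\Sigma$, the point $y+te$ would lie in all the balls $\mathbf B(z)$, and hence in $K$, for small $t>0$. This is impossible, because $-\omega$ is an outer normal at $y$.

By Carathéodory's theorem,
$$x-y=\omega=\sum_{i=1}^j a_i(z_i-y),$$
where $a_i>0$, $z_i\in\overline\Sigma$, and the unit vectors $z_i-y$ are linearly independent. Since $x\notin\overline\Sigma$, we have $j\ge2$. So $y$ has at least two normals and is singular. By (ii) and (iii), the spherical simplex on $\partial\mathbf B(y)$ with vertices $z_1,\dots,z_j$ lies in $\partial K$. It contains $x$ in its relative interior. ∎

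Part (c) extends the theorem of [AnGu11] to all dimensions, and it requires only that the piece of boundary be $C^1$. Through every point of such a piece there passes an arc of a unit circle contained in the boundary. Part (c) also forces the singular set to be large.

**Corollary 4.** *Let $K$ be as in Theorem 3. Every continuous map $g:\overline\Sigma\to\mathbb R^{d-2}$ takes the same value at the two ends of some diameter. Consequently the topological dimension of $\overline\Sigma$, and hence its Hausdorff dimension, is at least $d/2-1$.*

**Proof.** Extend $g$ continuously to $\partial K$, and let $\rho(x)=\operatorname{dist}(x,\overline\Sigma)$. Apply the Borsuk–Ulam theorem to the map
$$\omega\mapsto\big(g(\Gamma(\omega)),\,\rho(\Gamma(\omega))\big)\in\mathbb R^{d-1}.$$
It gives a diameter at whose two ends both $g$ and $\rho$ agree. By Theorem 3(c), $\rho$ vanishes at one end at least, so both ends lie in $\overline\Sigma$.

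In particular $\overline\Sigma$ does not embed in $\mathbb R^{d-2}$. By the Menger–Nöbeling theorem, a compact metric space of dimension $s$ embeds in $\mathbb R^{2s+1}$ [HuWa41]. Hence $2s+1\ge d-1$. ∎

In the plane the balance equation can be solved completely, and it returns the classical theorem.

**Corollary 5.** (The Blaschke–Lebesgue theorem.) *For $d=2$, every local minimizer is a regular Reuleaux polygon, and the Reuleaux triangle is the only global minimizer.*

**Proof.** By Theorem 3(b) there is a singular point $y$. Its normals form an arc $N(y)$ of some length $\alpha\in(0,\pi)$, and $d\mu=d\omega$ on this arc. The directions in the interior of $N(y)$ lead to regular opposite points, by (iii). So by Theorem 3(d), the restriction of $\lambda$ to $N(y)$ is carried by the two endpoints. Apply (10) to fields $v$ supported at $y$. It shows that each endpoint has mass $\tan(\alpha/2)$.

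Let $\xi$ be one of these endpoints. Since $\lambda$ is even, $-\xi$ also has mass $\tan(\alpha/2)$. It is therefore an endpoint of the arc $N(y')$ of another singular point, and that arc also has length $\alpha$.

The arcs $N(y)$ and $-N(y)$, for $y\in\Sigma$, have pairwise disjoint interiors. Continuing around the circle, we find it divided into $2n$ arcs of length $\pi/n$, on which $R$ is alternately $0$ and $1$. By (2), $n$ is odd, and $n\ge3$. So $K$ is the regular Reuleaux $n$-gon. Its perimeter is $\pi$, and (13) gives its area as
$$\tfrac12\Big(\pi-n\tan\frac{\pi}{2n}\Big).$$
This increases strictly with $n$. ∎

**Concluding Remarks.**

The conditions above exclude natural candidates. For example, the body of [ABNPR25] has an open piece of boundary on a sphere of radius $B/\sqrt2$. By Theorem 1 it is not a local minimizer of any $W_k$, in any dimension.

Two things remain to be done. The first is to classify the solutions of (10) when $d\ge3$. In the plane each singular point carries exactly two tensions, and this is what makes Corollary 5 possible. In higher dimensions a singular point may carry a continuum of them, and a second-order analysis seems necessary.

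The second is to extend Theorem 3 to $k<d$. The proof of (14) used the fact that the density of $\mu$ is a determinant, so that Theorem 1 forces it to vanish wherever it is even. For the other intrinsic volumes I have proved only Theorems 1 and 2.
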